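\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{sublemma}[theorem]{Sublemma}

\newcommand{\del}{\partial}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\Vert #1 \Vert_{\Delta}}
\newcommand{\term}[1]{\textbf{\emph{#1}}}
\newcommand{\wt}{\widetilde}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\hyp}{hyp}

\begin{document}

\title[Cones and broken Morse trajectories]{Using cones to count maximally broken Morse trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alpert proved that a Morse-Smale gradient flow on a closed hyperbolic $n$-manifold has at least as many $n$-part broken trajectories as the simplicial volume of the manifold. We give a short proof from textbook topology. Taking iterated cones in the Morse complex of the universal cover produces an integral fundamental cycle with at most one simplex for each broken trajectory. The argument also proves Alpert's more general inequality for maps to aspherical spaces, and it improves the constants.
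\end{abstract}

\maketitle

\section{Introduction}

Fix a closed $n$-manifold $M$ with a Riemannian metric $g$ and a Morse function $f$. Under the flow of $-\nabla f$, the points that tend to a critical point $p$ in backward time form the descending manifold $\cD(p)$, whose dimension is the index $\ind(p)$. Those that tend to $p$ in forward time form the ascending manifold $\cA(p)$, whose codimension is $\ind(p)$. We call $f$ \term{Morse-Smale} if every descending manifold is transverse to every ascending manifold. A \term{flow line} is a nonconstant orbit, taken without its parametrization. A \term{$k$-part broken trajectory} is a sequence of flow lines $\gamma_k, \ldots, \gamma_1$ joining critical points $p_k, \ldots, p_0$, with $\gamma_i$ going from $p_i$ to $p_{i-1}$ and $\ind(p_i) = i$. We write $N$ for the number of $n$-part broken trajectories. Throughout, $M$ is connected; the disconnected case follows by adding over components.

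Our purpose is to give a simple proof of the following theorem, conjectured by Katz and proved by Alpert.

\begin{theorem}[Theorem 1 of \cite{Alpert16}]\label{main-thm}
Suppose that the closed, oriented manifold $M$ has dimension $n \geq 2$ and carries a hyperbolic metric $\hyp$. Then for every Riemannian metric $g$ on $M$ and every Morse function that is Morse-Smale with respect to $g$, we have
\[N \geq \frac{\Vol(M, \hyp)}{\Vol \Delta^n}.\]
Here $\Vol \Delta^n$ is the supremum of the volumes of straight $n$-simplices in hyperbolic $n$-space.
\end{theorem}

The idea is to assign a singular chain to each critical point in the universal cover, in order of increasing index. A minimum is assigned a point. A critical point of index $k$ is assigned the cone over the signed sum of the chains of the critical points of index $k-1$ below it, taken once for each flow line. Taking a cone does not increase the number of simplices, so we obtain at most one simplex for each broken trajectory. The chains assigned to the maxima project to a fundamental cycle of $M$, and the theorem follows.

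A little care in choosing the cones gives better constants. This refinement is not needed for Theorem~\ref{main-thm}, and we leave its proof to the end.

\begin{proposition}\label{constants}
The right-hand side in Theorem~\ref{main-thm} may be multiplied by $2$, and by $4$ if $n \geq 3$. For $n = 2$ no factor greater than $2$ is possible.
\end{proposition}

The proof in~\cite{Alpert16} belongs to a line of work on simplicial volumes of stratified spaces, begun by Gromov in~\cite{Gromov09} and continued by Alpert and Katz in~\cite{AlpertKatz16}. It first conjugates the flow to one that is standard near the critical points. It then uses the compactifications of the descending manifolds as balls with corners~\cite{Qin10}, triangulates them, and discards the unwanted simplices by means of Gromov's Amenable Reduction Lemma and a generalization of his Localization Lemma. Campagnolo and Sauer~\cite{Campagnolo19} adapt that proof to integer coefficients, and represent the fundamental class of an aspherical $M$ by an integral cycle with at most $(n+1)! \cdot N$ simplices. Our proof uses none of these steps, and it removes the factor $(n+1)!$. Besides basic algebraic topology, we rely only on the stable manifold theorem, the Morse lemma, tubular neighborhoods, smooth triangulations, the transversality theorem, and the straightening of hyperbolic simplices.

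The two ingredients of the proof are classical. Building a chain map by successive fillings is the fundamental lemma of homological algebra (Section~I.7 of~\cite{Brown82}), and filling by cones is how barycentric subdivision is usually defined. Campagnolo and Sauer, following Barr~\cite{Barr95}, use the same cone recursion and norm estimate to compare oriented and ordinary singular chains (Section~3 of~\cite{Campagnolo19}). The Morse complex goes back to Thom, Smale, and Milnor (see Section~7 of~\cite{Milnor65}). It is obtained from a filtration by open sets in~\cite{Abbondandolo06}, and it is studied with local coefficients in~\cite{Banyaga19}. We prove what we need about both ingredients. Our contribution is the observation that the cone recursion, applied to the Morse complex of the universal cover, counts broken trajectories.

Section~\ref{simplicial} bounds simplicial norms in terms of an abstract chain complex with a group action. Section~\ref{morse} constructs such a complex from the flow, and Section~\ref{end} combines the two.

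\section{Simplicial volume of based chain complexes}\label{simplicial}

If $c$ is a singular chain, we write $\norm{c}$ for the sum of the absolute values of its coefficients. Gromov's \term{simplicial norm} $\norm{h}$ of a homology class $h$ is the infimum of $\norm{c}$ over the real cycles representing $h$. A closed, oriented hyperbolic manifold $M$ of dimension $n \geq 2$ satisfies
\begin{equation}\label{straight}
\frac{\Vol(M, \hyp)}{\Vol \Delta^n} \leq \norm{[M]}.
\end{equation}
This is the elementary half of the theorem of Gromov and Thurston (\cite{Gromov82}, or Chapter~6 of~\cite{Thurston80}): one straightens the simplices of a fundamental cycle and integrates the volume form. From now on, chains and homology have integer coefficients, and $S_*(Y)$ denotes the singular chain complex of a space $Y$.

Let $\Gamma$ be a group. A \term{based $\Gamma$-complex} is a chain complex $C$ of free abelian groups in nonnegative degrees, with an action of $\Gamma$ by chain maps and with a basis in each degree that $\Gamma$ permutes freely. We also require that the coefficients of every boundary in $C_0$ sum to zero. A chain map from $C$ to another based $\Gamma$-complex, or to the singular complex of a $\Gamma$-space, is \term{admissible} if it is $\Gamma$-equivariant and preserves the sum of coefficients in degree $0$. The \term{weight} of a basis element $e$ is defined by $w(e) = 1$ in degree $0$, and in positive degrees by
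\[w(e) = \sum_i \abs{a_i} w(e_i), \qquad \text{where } \del e = \sum_i a_i e_i\]
is the expansion of $\del e$ in the basis. Weights are constant on $\Gamma$-orbits.

For example, let $X$ be a finite connected simplicial complex, and let $\Gamma$ be the deck group of its universal cover $\wt X$. Ordering the vertices of $X$ turns each simplex of $X$ or $\wt X$ into a singular simplex. The simplicial chain complex $C_*(\wt X) \subseteq S_*(\wt X)$ is then a based $\Gamma$-complex.

We call a space \term{aspherical} if it has a contractible universal cover. This section is devoted to the following lemma.

\begin{lemma}\label{simplicial-goal}
With $X$ and $\Gamma$ as above, let $\Psi : C_*(\wt X) \rightarrow C$ be an admissible map to a based $\Gamma$-complex, and let $\alpha : X \rightarrow Z$ be a continuous map to an aspherical space. Suppose that $c \in C_n(\wt X)$ projects to a cycle $z$ in $X$, and write $\Psi(c) = \sum_i a_i e_i$ in the basis of $C$. Then $\alpha_*[z]$ is represented by an integral cycle of norm at most $\sum_i \abs{a_i} w(e_i)$.
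\end{lemma}

We may assume that $Z$ is a CW-complex, so that the usual theory of covering spaces applies. Indeed, $\alpha$ factors up to homotopy through a CW approximation of $Z$, which is again aspherical, and pushing a chain forward does not increase its norm. Let $\pi : \wt Z \rightarrow Z$ be the universal cover, and let $\wt\alpha : \wt X \rightarrow \wt Z$ be a lift of $\alpha$. Through the homomorphism that $\alpha$ induces on fundamental groups, $\Gamma$ acts on $\wt Z$ by deck transformations, and $\wt\alpha$ is equivariant.

Fix a homotopy $H_t : \wt Z \rightarrow \wt Z$ from the identity $H_0$ to a constant map $H_1$ with value $*$. The \term{cone} over a singular $k$-simplex $\sigma$ in $\wt Z$ is the singular $(k+1)$-simplex
\[K\sigma\bigl(t v_0 + (1-t)x\bigr) = H_t(\sigma(x)),\]
where $v_0$ is the first vertex of the standard $(k+1)$-simplex and $x$ ranges over the opposite face. We extend $K$ linearly. Listing the faces of the cone gives $\del K\sigma = \sigma - K\del\sigma$ if $k \geq 1$, and $\del K\sigma = \sigma - *$ if $k = 0$. Say that a cycle is \term{reduced} if it has positive degree or its coefficients sum to zero. Then
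\begin{equation}\label{cone}
\norm{Ky} \leq \norm{y} \text{ for every chain } y, \qquad \del Ky = y \text{ for every reduced cycle } y.
\end{equation}

\begin{sublemma}\label{lifting}
For every based $\Gamma$-complex $C$, the following hold.
\begin{enumerate}
\item[(a)] There is an admissible map $\Phi : C \rightarrow S_*(\wt Z)$ such that $\norm{\Phi(e)} \leq w(e)$ for every basis element $e$.
\item[(b)] Any two admissible maps $F, G : C \rightarrow S_*(\wt Z)$ are chain homotopic by an equivariant homotopy.
\end{enumerate}
\end{sublemma}

\begin{proof}
Choose a representative of each orbit of basis elements. Because $\Gamma$ permutes the basis freely, any choice of values on the representatives extends uniquely to an equivariant linear map. We define both maps in this way, by induction on the degree.

For (a), given a representative $e$, put $\Phi(e) = *$ in degree $0$, and in positive degrees put
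\[\Phi(e) = K\Phi(\del e).\]
By induction $\Phi(\del e)$ is a reduced cycle. So~\eqref{cone} gives $\del \Phi(e) = \Phi(\del e)$ and, with $\del e = \sum_i a_i e_i$,
\[\norm{\Phi(e)} \leq \sum_i \abs{a_i} \, \norm{\Phi(e_i)} \leq \sum_i \abs{a_i} w(e_i) = w(e).\]
Both conclusions pass to the whole orbit of $e$, since $\Gamma$ preserves norms and weights.

For (b), start with $h = 0$ in degree $-1$, and given a representative $e$, put
\[h(e) = K(Fe - Ge - h\del e).\]
In degree $0$, the coefficients of the chain in parentheses sum to zero. In positive degrees, the identity $\del h + h\del = F - G$ in the previous degree shows that its boundary is $h\del\del e = 0$. So it is a reduced cycle, and~\eqref{cone} gives $\del h(e) + h(\del e) = Fe - Ge$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{simplicial-goal}]
Take $\Phi$ from part (a) of Sublemma~\ref{lifting}. The chain $\pi_*\Phi\Psi(c)$ has norm at most $\sum_i \abs{a_i} w(e_i)$, and we claim that it represents $\alpha_*[z]$. Both $\Phi\Psi$ and $\wt\alpha_*$ are admissible maps from $C_*(\wt X)$ to $S_*(\wt Z)$, so by part (b) there is an equivariant $h$ with $\Phi\Psi - \wt\alpha_* = \del h + h\del$. The map $\pi_* h$ takes the same value on all lifts of a simplex of $X$, and $\del c$ projects to $\del z = 0$, so $\pi_* h(\del c) = 0$. Therefore
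\[\pi_*\Phi\Psi(c) = \alpha_* z + \del\, \pi_* h(c). \qedhere\]
\end{proof}

\section{Morse theory and the ascending manifolds}\label{morse}

We first recall the basic properties of the flow (Chapters~3 and~4 of~\cite{Banyaga04}), which hold for every metric $g$. Each orbit converges to a critical point in both time directions. The sets $\cD(p)$ and $\cA(p)$ are embedded submanifolds diffeomorphic to Euclidean spaces, and their tangent spaces at $p$ are the negative and positive eigenspaces of the Hessian.

Now suppose that $f$ is Morse-Smale. If there is a flow line from $p$ to $q$, then the transverse intersection $\cD(p) \cap \cA(q)$ has dimension at least $1$, so $\ind(p) > \ind(q)$. In other words, the index drops along every flow line.

Let $\Gamma$ be the deck group of the universal cover $\wt M$. The aim of this section is to supply the input for Lemma~\ref{simplicial-goal}.

\begin{lemma}\label{morse-goal}
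Let $f$ be Morse-Smale on the closed, oriented Riemannian $n$-manifold $M$. There are a triangulation of $M$, a based $\Gamma$-complex $C$, and an admissible map $\Psi : C_*(\wt M) \rightarrow C$ with the following properties.
\begin{enumerate}
\item[(a)] The basis of $C_k$ consists of the lifts to $\wt M$ of the critical points of index $k$.
\item[(b)] If $p$ has index $k \geq 1$, then only finitely many flow lines $\gamma$ go from $p$ to critical points of index $k-1$. For each lift $\wt p$ we have
\[\del \wt p = \sum_\gamma \pm\, \wt q_\gamma,\]
where the sum is over these flow lines and $\wt q_\gamma$ is a lift of the critical point $q_\gamma$ at which $\gamma$ ends.
\item[(c)] If $c$ is the sum of one lift of each $n$-simplex of $M$, oriented like $M$, then $\Psi(c)$ is the sum of one lift of each critical point of index $n$.
\end{enumerate}
\end{lemma}

We obtain $C$ by filtering $M$ according to the index of the critical point toward which each point flows. The only further fact about the flow that we need is the following standard one.

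\begin{sublemma}\label{closure}
If the closure of $\cA(p)$ meets $\cA(q)$, then $q = p$ or $\ind(q) > \ind(p)$.
\end{sublemma}

\begin{proof}
The closure $E$ of $\cA(p)$ is closed and invariant under the flow, so if it meets $\cA(q)$ then it contains $q$. It suffices to show that for every critical point $q \neq p$ in $E$ there is a critical point of smaller index in $E$, because repeating this step must eventually lead to $p$.

Let $B$ be a closed ball around $q$ containing no other critical point, and take points $x_i \in \cA(p) \cap B$ converging to $q$. The forward orbit of $x_i$ tends to $p \notin B$, so it first reaches $\del B$ at some point $y_i$, after some time $t_i$. Since $q$ is stationary, $t_i \rightarrow \infty$. A subsequence of the $y_i$ converges to a point $y \in E \cap \del B$. The backward orbit of $y_i$ stays in $B$ for time $t_i$, so the entire backward orbit of $y$ stays in $B$, and hence tends to $q$. The flow line through $y$ thus starts at $q$, and it ends at a critical point of smaller index, which lies in $E$.
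\end{proof}

We also use the Thom isomorphism in its simplest case.

\begin{sublemma}\label{thom}
Let $A$ be a codimension-$k$ submanifold of a manifold $U$. Suppose that $A$ is closed as a subset of $U$ and that its components are contractible. Then $H_k(U, U \setminus A)$ is free abelian, with one generator for each component of $A$. If $S \subseteq U$ is a compact, oriented $k$-dimensional submanifold, transverse to $A$ and with $\del S \cap A = \emptyset$, then $S \cap A$ is finite, and $[S]$ is the sum over $x \in S \cap A$ of plus or minus the generator for the component containing $x$.
\end{sublemma}

\begin{proof}
The normal bundle of $A$ is trivial, so $A$ has a tubular neighborhood $A \times \mathbb{R}^k$. By excision, $H_k(U, U \setminus A)$ is a direct sum of copies of $H_k(\mathbb{R}^k, \mathbb{R}^k \setminus \{0\}) = \mathbb{Z}$, one for each component of $A$. The set $S \cap A$ is compact and discrete, hence finite. By excision in $S$, the class $[S]$ is the sum of the classes of small disks in $S$ around these points. By transversality each such disk projects diffeomorphically onto a neighborhood of $0$ in $\mathbb{R}^k$, so it represents a generator of the corresponding summand.
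\end{proof}

\begin{proof}[Proof of Lemma~\ref{morse-goal}]
Set
\[U_k = \bigcup_{\ind(p) \leq k} \cA(p), \qquad \text{so that} \qquad \emptyset = U_{-1} \subseteq U_0 \subseteq \cdots \subseteq U_n = M.\]
By Sublemma~\ref{closure}, each $U_k$ is open, and each $\cA(p)$ with $\ind(p) = k$ is closed in $U_k$. Let $\wt U_k$ be the preimage of $U_k$ in $\wt M$. The preimage of the contractible manifold $\cA(p)$ consists of one copy of $\cA(p)$ through each lift of $p$. So Sublemma~\ref{thom} applies to the submanifold $\wt U_k \setminus \wt U_{k-1}$ of $\wt U_k$, whose components correspond to the lifts of the critical points of index $k$. Define
\[C_k = H_k(\wt U_k, \wt U_{k-1}), \qquad \del [y] = [\del y].\]
This is a chain complex on which $\Gamma$ acts.

\emph{The basis.} Let $p$ have index $k$. The restriction of $f$ to $\cD(p)$ has a nondegenerate maximum at $p$. By the Morse lemma there is a small closed $k$-disk $D_p \subseteq \cD(p)$ around $p$ whose boundary lies in a regular level set of this restriction. Each flow line leaving $p$ crosses $\del D_p$ exactly once, transversely within $\cD(p)$. Orient $D_p$, using the orientation of $M$ if $k = n$ and the positive orientation if $k = 0$. For each lift $\wt p$, let $D_{\wt p}$ be the lift of $D_p$ through $\wt p$.

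Since the index drops along flow lines, $D_{\wt p}$ lies in $\wt U_k$ and meets $\wt U_k \setminus \wt U_{k-1}$ only at $\wt p$, where the intersection is transverse. By Sublemma~\ref{thom} the classes $[D_{\wt p}]$ form a basis of $C_k$, and $\Gamma$ permutes them freely. We write $\wt p$ for $[D_{\wt p}]$. On $C_0 = H_0(\wt U_0)$ the sum of coefficients is the usual augmentation, which vanishes on boundaries. Thus $C$ is a based $\Gamma$-complex satisfying (a).

\emph{The boundary.} The sphere $\del D_p$ lies in $U_{k-1}$, and it meets $U_{k-1} \setminus U_{k-2}$ in one point for each flow line $\gamma$ from $p$ to a critical point $q_\gamma$ of index $k-1$. This intersection is transverse. Indeed, $\cD(p)$ is transverse to $\cA(q_\gamma)$, and the tangent space of $\cD(p)$ is spanned by that of $\del D_p$ together with $\nabla f$, which is tangent to $\cA(q_\gamma)$. Applying Sublemma~\ref{thom} to the sphere $\del D_{\wt p}$ in $\wt U_{k-1}$ gives (b).

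\emph{The map $\Psi$.} Choose a smooth triangulation of $M$ \cite{Munkres66} in which every open simplex is transverse to every ascending manifold. To obtain one, take vector fields $V_1, \ldots, V_m$ that span every tangent space, and for $t \in \mathbb{R}^m$ let $\varphi_t$ be the composition of the time-$t_i$ flows of the $V_i$. Near $t = 0$ the map $t \mapsto \varphi_t(x)$ is a submersion for every $x$. So by the transversality theorem (Section~2.3 of~\cite{Guillemin74}), for almost every small $t$ the diffeomorphism $\varphi_t$ carries a given smooth triangulation to one of the required kind.

Because $\cA(p)$ has codimension $\ind(p)$, the $k$-skeleton of this triangulation lies in $U_k$ for every $k$. Each $k$-simplex $\sigma$ of $\wt M$ therefore has a class
\[\Psi(\sigma) = [\sigma] \in H_k(\wt U_k, \wt U_{k-1}).\]
The map $\Psi$ commutes with $\del$ and with $\Gamma$, and it preserves the augmentation, so it is admissible. Finally, $U_{n-1}$ is the complement of the critical points of index $n$. If an $n$-simplex $\sigma$ of $\wt M$ is oriented like $M$, then by excision $\Psi(\sigma)$ is the sum of the lifted critical points of index $n$ in its interior. Each critical point of index $n$ is interior to exactly one $n$-simplex of $M$, which gives (c).
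\end{proof}

\section{Main theorem}\label{end}

As in~\cite{Alpert16}, we deduce Theorem~\ref{main-thm} from a statement that requires no hyperbolic metric. The final inequality below is Theorem~18 of that paper.

\begin{theorem}\label{general}
Let $f$ be Morse-Smale on a closed, oriented Riemannian $n$-manifold $M$, and let $\alpha : M \rightarrow Z$ be a continuous map to an aspherical space. Then $\alpha_*[M]$ is represented by an integral cycle of norm at most $N$. In particular,
\[\norm{\alpha_*[M]} \leq N.\]
\end{theorem}

\begin{proof}
Take $C$, $\Psi$, and $c$ from Lemma~\ref{morse-goal}, so that $c$ projects to a fundamental cycle of $M$. Let $N(p)$ be the number of $\ind(p)$-part broken trajectories starting at $p$. Then $N(p) = 1$ if $p$ has index $0$, and otherwise $N(p) = \sum_\gamma N(q_\gamma)$, summed over the flow lines in part (b) of that lemma. Part (b) also gives $w(\wt p) \leq \sum_\gamma w(\wt q_\gamma)$, so $w(\wt p) \leq N(p)$ by induction on the index. By part (c) and Lemma~\ref{simplicial-goal}, the class $\alpha_*[M]$ is represented by an integral cycle of norm at most
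\[\sum_{\ind(p) = n} N(p) = N. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
A hyperbolic manifold is aspherical, so Theorem~\ref{general} applies to the identity map of $M$. Together with~\eqref{straight} it gives
\[\frac{\Vol(M, \hyp)}{\Vol \Delta^n} \leq \norm{[M]} \leq N. \qedhere\]
\end{proof}

It remains to improve the constants. When $n = 3$, the number $N/4$ counts the crossings in the Heegaard diagram of the flow, and bounds by that number are familiar from Matveev's theory of complexity~\cite{Matveev03}.

\begin{proof}[Proof of Proposition~\ref{constants}]
We show that the cycle $\pi_*\Phi\Psi(c)$ in Theorem~\ref{general} can be replaced by one of norm at most $N/2$ if $n \geq 2$, and at most $N/4$ if $n \geq 3$. The improved inequalities then follow from~\eqref{straight}.

Exactly two flow lines leave a critical point $p$ of index $1$, so $N(p) = 2$ and $\del \wt p$ is a difference of two lifted minima. For each representative $\wt p$ of index $1$, define $\Phi(\wt p)$ to be a single path with boundary $\Phi(\del \wt p)$, instead of a cone. Keep the recursion of Sublemma~\ref{lifting} in higher degrees. The resulting map $\Phi$ is admissible, and by induction $\norm{\Phi(\wt p)} \leq N(p)/2$ whenever $\ind(p) \geq 1$. This gives the bound $N/2$.

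Now let $n \geq 3$. In degree $n$, take as representatives the lifts that appear in $\Psi(c)$. Then
\[\Phi\Psi(c) = \sum_\gamma \pm K\Phi(\wt q_\gamma),\]
with one term for each flow line $\gamma$ from index $n$ to index $n-1$. Exactly two such flow lines end at each critical point $q$ of index $n-1$, because $\cA(q)$ is a line; hence $N = 2\sum_q N(q)$. For each $q$ select one of the two flow lines $\gamma$, and take $\wt q_\gamma$ as the representative of its orbit. The term of a selected flow line is then $\pm KKy$, where $y = \Phi(\del \wt q_\gamma)$ is a reduced cycle, and
\[\del KKy = Ky - K\del Ky = 0.\]
This term is therefore a boundary in the contractible space $\wt Z$, and we may delete it. What remains is one term for each $q$, with total norm at most $\sum_q N(q)/2 = N/4$.

Finally, a closed, oriented surface of genus $k \geq 2$ has a Morse-Smale function with one minimum, one maximum, and $2k$ saddles. Four $2$-part broken trajectories pass through each saddle, so $N = 8k$. On the other hand, $\Vol(M, \hyp)/\Vol \Delta^2 = 4k - 4$ by the Gauss-Bonnet theorem. The ratio of these numbers tends to $2$ as $k \rightarrow \infty$.
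\end{proof}

\end{document}
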